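\documentclass[12pt,twoside,a4paper]{amsart}
\usepackage{amssymb}

\def\I{{\mathcal I}}
\def\F{{\mathcal F}}
\def\H{{\mathcal H}}
\def\Ok{{\mathcal O}}
\def\Cu{{\mathcal C}}
\def\CH{{\mathcal{CH}}}
\def\Homs{{\mathcal Hom}}
\def\Exts{{\mathcal Ext}}
\def\C{{\mathbb C}}
\def\p{{\mathfrak p}}
\def\w{\wedge}
\def\dbar{\bar\partial}
\def\Res{{\rm Res\,}}
\def\Re{{\rm Re\,}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{preremark}{Remark}
\newtheorem{preex}{Example}
\newenvironment{remark}{\begin{preremark}}{\qed\end{preremark}}
\newenvironment{ex}{\begin{preex}}{\qed\end{preex}}

\numberwithin{equation}{section}

\title[Duality for Coleff-Herrera currents]{A short proof of the duality theorem for Coleff-Herrera currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\F$ be a coherent analytic sheaf of pure codimension $p$. Andersson proved that the residue current $R$ of a locally free resolution of $\F$ gives an intrinsic non-degenerate pairing of $\Exts^p(\F,\Ok)$ and $\F$, with values in the Coleff-Herrera currents. We give a short proof. Beyond the construction of $R$, it uses only the Dolbeault lemma and the Auslander-Buchsbaum formula. The main step is to multiply by a holomorphic matrix that cuts off the resolution at level $p$. Both halves of the non-degeneracy then follow from the same elementary lemma.
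\end{abstract}

\maketitle

\section{Introduction}

Let $g\not\equiv0$ and $\phi$ be holomorphic functions of one variable. Then $g$ divides $\phi$ precisely when the principal value distribution $\phi/g$ is $\dbar$-closed, that is, when $\phi\,\dbar(1/g)=0$. Dickenstein-Sessa, \cite{DS}, and Passare, \cite{P}, extended this membership test to complete intersections, with the Coleff-Herrera product, \cite{CH}, in place of $\dbar(1/g)$. Andersson, \cite{A1}, extended it to all coherent sheaves of pure codimension. The purpose of this note is to give a simpler proof of his theorem.

\smallskip

Let $X$ be a complex manifold of dimension $n$ and let $\F=\Ok(E_0)/\I$ be a coherent sheaf whose support $Z$ has codimension $p>0$. As in \cite[Section~2.1]{A1}, the sheaf $\CH_Z$ of Coleff-Herrera currents consists of the $\dbar$-closed pseudomeromorphic $(0,p)$-currents supported on the components of $Z$ of codimension $p$. Let
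\begin{equation}\label{resol}
0\to \Ok(E_N)\stackrel{f_N}{\longrightarrow}\cdots
\stackrel{f_2}{\longrightarrow}\Ok(E_1)\stackrel{f_1}{\longrightarrow}\Ok(E_0)
\end{equation}
be a resolution of $\F$ by Hermitian vector bundles, and let $R_p$ be the $\mathrm{Hom}(E_0,E_p)$-valued component of its Andersson-Wulcan residue current $R$, \cite{AW1}. The definitions are recalled in Section~\ref{prel}. We call $\xi\in\Ok(E_p^*)$ a \emph{cocycle} if $\xi f_{p+1}=0$ and a \emph{coboundary} if $\xi=\eta f_p$ with $\eta$ holomorphic. Cocycles modulo coboundaries represent $\Exts^p(\F,\Ok)$. One says that $\F$ has \emph{pure} codimension $p$ if every associated prime of every stalk has height $p$.

\begin{thm}[{Andersson, \cite[Theorem~1.2]{A1}}]\label{main}
Let $\F$ have codimension $p>0$.

\noindent {\rm (i)} The mapping $(\xi,\phi)\mapsto\xi R_p\phi$ induces an $\Ok$-bilinear pairing
\begin{equation}\label{pairing}
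\Exts^p(\F,\Ok)\times\F\to\CH_Z
\end{equation}
that depends neither on the metrics nor on the resolution.

\noindent {\rm (ii)} A germ of a cocycle $\xi$ such that $\xi R_p=0$ is a coboundary.

\noindent {\rm (iii)} If $\F$ has pure codimension, then a germ $\phi\in\Ok(E_0)$ such that $\xi R_p\phi=0$ for all germs of cocycles $\xi$ belongs to $\I$.

Thus \eqref{pairing} is non-degenerate on each stalk when $\F$ has pure codimension.
\end{thm}

The hard part is (iii). In \cite{A1} one first gets $R_p\phi=0$ by passing to the generic points of $Z$, where $\F$ is Cohen-Macaulay. A theorem from \cite{AW2} then gives $R\phi=0$. That theorem is proved by induction over the higher components of $R$, and it relies on a characterization of purity by the codimensions of the sets where the $f_k$ drop rank. For (i), \cite{A1} uses the main theorem of \cite{AW1}, which rests on the Buchsbaum-Eisenbud criterion, and the uniqueness of minimal resolutions.

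There are several other approaches. An argument of Bj\"ork, sketched in \cite[Section~4]{A1}, derives the duality from Roos' biduality theorem, \cite{Roos}, and theorems of Malgrange and Dickenstein-Sessa. Lundqvist, \cite{Lu2}, proved a cohomological version of (iii) for ideals, without resolution of singularities. He reduces it at generic points to the Cohen-Macaulay case, which is treated in \cite{Lu1}. L\"ark\"ang, \cite{La2}, showed that the pairing is functorial, treated sheaves that are not pure, and gave three proofs of non-degeneracy. One is homological, one is similar to that in \cite{A1}, and one uses linkage and gives (iii) for cyclic modules.

\smallskip

Our proof stays at one point and with the given resolution. It does not use the Cohen-Macaulay or the complete intersection case, the higher components of $R$, or any of the theorems just mentioned. Instead we consider a holomorphic function $h$ and a holomorphic endomorphism $\pi$ of $E_p$ such that
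\begin{equation}\label{cut}
\pi f_{p+1}=0,\qquad f_p\pi=hf_p.
\end{equation}
The first equation says that the rows of $\pi$ are cocycles. Hence (iii) is contained in the following more precise statement.

\begin{thm}\label{matrix}
Let $\F$ have pure codimension $p>0$ and let $x\in X$. There are germs $h$ and $\pi$ at $x$ satisfying \eqref{cut} such that $h$ is not a zero divisor on $\F_x$. For any such pair, $\pi R_p$ is a matrix of Coleff-Herrera currents and
$$
\I_x=\{\phi\in\Ok_x(E_0);\ \pi R_p\phi=0\}.
$$
\end{thm}

\begin{ex}
If $N=p$ we can take $h=1$ and $\pi=I$. For a sheaf that is not Cohen-Macaulay, let $\I=(z_1,z_2)\cap(z_3,z_4)$ in $\C^4$. Here $p=2$, and there is a resolution $0\to\Ok\to\Ok^4\to\Ok^4\to\Ok$ in which $f_3$ is the column with entries $z_1,\ldots,z_4$. If $e$ is the row $(1,0,1,0)$, then $h=ef_3=z_1+z_3$ and $\pi=hI-f_3e$ will do.
\end{ex}

The new ingredient is the use of \eqref{cut}. The other steps are pared-down versions of known arguments; they are proved in full and credited where they occur. The idea of applying purity to the module, rather than to the current, is already in \cite{Lu2}. We do not avoid Hironaka's theorem, since the definition of $R$ depends on it.

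In Section~\ref{prel} we construct $R_p$, and Theorems~\ref{main} and~\ref{matrix} are proved in Section~\ref{proofs}. In Section~\ref{repr}, which is not needed for these proofs, we check that the same formulas give the isomorphisms in \cite[Theorem~1.5]{A1}.

\section{Preliminaries on residue currents}\label{prel}

All statements are local. From now on $X$ is a ball in $\C^n$ centered at $x$, which we shrink when needed, and the $E_k$ have holomorphic frames. We put $E_k=0$ for $k<0$ and $k>N$.

\subsection{Residues of almost semi-meromorphic forms}

Say that a smooth form $\alpha$ in $X\setminus Z$ is \emph{almost semi-meromorphic}, cf.\ \cite{AW3}, if there is a smooth modification $\Pi\colon\tilde X\to X$ such that $\Pi^*\alpha$ is locally a smooth form divided by a holomorphic function without zeros outside $\Pi^{-1}Z$. By Hironaka's theorem any two modifications are dominated by a smooth third one. These forms therefore make up an algebra, and it is closed under $\dbar$.

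Let $F\not\equiv0$ be a holomorphic function that vanishes on $Z$. By Hironaka's theorem we may assume that $\Pi^*F$ is locally a monomial times a unit, and then so are the denominators. A partition of unity now writes $\Pi^*\alpha$ as a finite sum of terms $\gamma/s^m$. Here $s$ are local coordinates, $m$ is a multiindex, $\gamma$ is a test form, and $\Pi$ maps $\{s_i=0\}$ into $Z$ whenever $m_i>0$. By the one-variable case, $|F|^{2\lambda}\alpha$ continues analytically as a current from $\Re\lambda\gg0$ to $\lambda=0$, with the value
$$
[\alpha]=\sum\Pi_*\big([1/s^m]\gamma\big),
$$
where $[1/s^m]$ is the tensor product of the one-variable principal values. This formula shows that $[\alpha]$ does not depend on $F$. The \emph{residue} of $\alpha$ is $\Res\alpha=\dbar|F|^{2\lambda}\w\alpha|_{\lambda=0}$, that is,
\begin{equation}\label{resdef}
\Res\alpha=\dbar[\alpha]-[\dbar\alpha]=\sum\Pi_*\big(\dbar[1/s^m]\w\gamma\big).
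\end{equation}
Currents of this form are pseudomeromorphic by definition, \cite{AW2}. Both $[\,\cdot\,]$ and $\Res$ commute with multiplication by holomorphic functions, and \eqref{resdef} gives $\Res\dbar\alpha=-\dbar\,\Res\alpha$.

We need one vanishing statement. The argument goes back to \cite{PTY}.

\begin{lma}\label{vanish}
If $\alpha$ has bidegree $(0,k-1)$, then $\Res\alpha=0$ in every open set where $Z$ has codimension greater than $k$.
\end{lma}

\begin{proof}
Each term of a test form of bidegree $(n,n-k)$ has a factor $d\bar z_J$ with $|J|=n-k>\dim Z$. If $m_i>0$, then $\Pi$ maps $\{s_i=0\}$ into $Z$, so the pullback of $dz_J$ to $\{s_i=0\}$ is zero. Hence each term of $\Pi^*d\bar z_J$ contains $\bar s_i$ or $d\bar s_i$, and both annihilate $\dbar[1/s_i^{m_i}]$.
\end{proof}

\subsection{The residue current of a Hermitian resolution}

We follow \cite[Section~2]{AW1}. Outside $Z$ the complex $0\to E_N\to\cdots\to E_0\to0$ is pointwise exact. There the kernels $K_k$ of $f_k$ are subbundles, and $f_k$ induces an isomorphism $E_k/K_k\to K_{k-1}$. The minimal inverse $\sigma_k\colon E_{k-1}\to E_k$ is the orthogonal projection onto $K_{k-1}$, followed by the inverse of this isomorphism and the identification $E_k/K_k\simeq K_k^\perp$.

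The $K_k$ define meromorphic mappings to Grassmannians, so on a suitable modification they extend to subbundles across $\Pi^{-1}Z$. The first and the last of the three factors are then smooth, and Cramer's rule applies to the middle one. Thus $\sigma_k$ is almost semi-meromorphic.

Regard $f=\oplus f_k$ and $\sigma=\oplus\sigma_k$ as endomorphisms of $\oplus E_k$, and let
$$
u_j=\sigma(\dbar\sigma)^{j-1},\qquad U_j=[u_j],\qquad R_p=(\Res u_p)|_{E_0}.
$$
The form $u_j$ has bidegree $(0,j-1)$ and maps $E_\ell$ to $E_{\ell+j}$. We use ordinary products of matrices of forms. The sign rule in \cite{AW1} and \cite{A1} changes $\xi R_p\phi$ by a sign that depends only on $p$.

Applying $\dbar$ to $f\sigma+\sigma f=I$ we see that $f$ anticommutes with $\dbar\sigma$. Hence
$$
fu_{j+1}+(-1)^ju_{j+1}f=(f\sigma+\sigma f)(\dbar\sigma)^j=\dbar u_j,\qquad j\ge1.
$$
By Lemma~\ref{vanish}, $\Res u_j=0$ for $j<p$, so in all of $X$ we have
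\begin{equation}\label{basic}
fU_1+U_1f=I,\qquad fU_{j+1}+(-1)^jU_{j+1}f=\dbar U_j,\quad 1\le j<p.
\end{equation}
If $\xi$ is a cocycle and $\phi\in\Ok(E_0)$, then $\xi f=0$ and $f\phi=0$. The case $j=p$ of the identity for $u_j$ then shows that $\xi u_p\phi$ is $\dbar$-closed outside $Z$, and therefore
\begin{equation}\label{exact}
\xi R_p\phi=\dbar(\xi U_p\phi).
\end{equation}

\section{Proofs of the main theorems}\label{proofs}

A \emph{ladder} for $\phi\in\Ok(E_0)$ is a sequence of currents $v_1,\ldots,v_p$, where $v_j$ has bidegree $(0,j-1)$ and values in $E_j$, such that
\begin{equation}\label{vladder}
fv_1=\phi,\qquad fv_{j+1}=\dbar v_j,\quad 1\le j<p.
\end{equation}
A ladder for $\xi\in\Ok(E_p^*)$ is a sequence $w_1,\ldots,w_p$, where $w_j$ has bidegree $(0,j-1)$ and values in $E_{p-j}^*$, such that
\begin{equation}\label{wladder}
w_1f=\xi,\qquad (-1)^jw_{j+1}f=\dbar w_j,\quad 1\le j<p.
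\end{equation}
By \eqref{basic}, $U_j\phi$ is a ladder for $\phi$, and $\xi U_j$ is a ladder for $\xi$ if $\xi$ is a cocycle. The next lemma is the usual diagram chase, cf.\ \cite[Section~2]{AW1}.

\begin{lma}\label{chase}
If $\phi$ has a ladder with $\dbar v_p=0$, then $\phi\in\I_x$. If $\xi$ has a ladder with $\dbar w_p=0$, then $\xi$ is a coboundary at $x$.
\end{lma}

\begin{proof}
We use induction over the length of the ladder. If the length is one, then $v_1$ is holomorphic and $\phi=f_1v_1$. Otherwise $v_p=\dbar t$ near $x$ by the Dolbeault lemma for currents. Then $v_1,\ldots,v_{p-2},v_{p-1}-ft$ is a shorter ladder for $\phi$ whose last term is $\dbar$-closed. We have only used that $f^2=0$, so the same argument applies to $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, {\rm (i)} and {\rm (ii)}]
The current $\xi R_p\phi$ is pseudomeromorphic by \eqref{resdef} and $\dbar$-closed by \eqref{exact}. By Lemma~\ref{vanish} it vanishes outside the components of $Z$ of codimension $p$. Thus it is in $\CH_Z$. Applying $\dbar$ to the equation in \eqref{basic} that contains $U_p$ we get
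$$
f\,\dbar U_p=(-1)^p(\dbar U_p)f.
$$
Hence $\xi R_p\phi=\xi(\dbar U_p)\phi$ vanishes if $\xi=\eta f_p$ or if $\phi=f_1\psi$, and so \eqref{pairing} is well-defined.

For the invariance, let $v$ and $w$ be ladders for $\phi$ and $\xi$ in $X\setminus Z$, with $v$ smooth. By Leibniz' rule,
$$
(-1)^{p-k}\dbar(w_{p-k}\w v_k)=w_{p-k+1}\w fv_k-w_{p-k}\w fv_{k+1},\qquad 1\le k<p.
$$
The sum over $k$ telescopes, so that in $X\setminus Z$
\begin{equation}\label{tele}
w_p\phi-\xi v_p=\dbar\beta,\qquad \beta=\sum_{k=1}^{p-1}(-1)^{p-k}w_{p-k}\w v_k.
\end{equation}
Now let $E'$ be a second Hermitian resolution of $\F$, with associated $u_j'$ and $R_p'$. The two representations of $\Exts^p(\F,\Ok)$ are identified by $\xi\mapsto\xi a$, where $a\colon E'\to E$ is a holomorphic morphism of complexes that lifts the identity of $\F$. Given $\phi'\in\Ok(E_0')$, take $\phi=a\phi'$, $v_j=au_j'\phi'$ and $w_j=\xi u_j$ in \eqref{tele}. Then $\beta$ is almost semi-meromorphic of bidegree $(0,p-2)$, or zero if $p=1$, so $\Res\dbar\beta=-\dbar\,\Res\beta=0$ by Lemma~\ref{vanish}. Taking residues in \eqref{tele} we get
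\begin{equation}\label{funct}
\xi R_p(a\phi')=(\xi a)R_p'\phi'.
\end{equation}
This proves (i); a change of metrics is the case $a=I$.

If $\xi R_p=0$, then the last term of the ladder $\xi U_j$ is $\dbar$-closed by \eqref{exact}, and (ii) follows from Lemma~\ref{chase}.
\end{proof}

This proof of (ii) is in essence the one in \cite{A1}. The form $\beta$ is, up to signs, one component of the homotopy used in \cite[Section~4]{AW1} and in L\"ark\"ang's comparison formula, \cite{La1}; see also \cite[Lemma~2.1]{Lu2}.

\smallskip

To argue for $\phi$ as we just did for $\xi$, we need a ladder whose last term is $\dbar$-closed. The obstacle is the term $f_{p+1}U_{p+1}\phi$ in $\dbar U_p\phi$, and $\pi$ removes it.

\begin{proof}[Proof of Theorem~\ref{matrix} and of Theorem~\ref{main}~{\rm (iii)}]
We first find $h$ and $\pi$. Let $\p$ be an associated prime of $\F_x$ and localize \eqref{resol} at $\p$. The ring $(\Ok_x)_\p$ has dimension $p$. By the Auslander-Buchsbaum formula, \cite[Theorem~19.9]{Eis}, a finitely generated module of finite projective dimension over a Noetherian local ring has projective dimension at most the depth, and hence at most the dimension, of the ring. Therefore the image of the localized $f_p$ is projective, and $f_p$ has a right inverse $\tau$ on this image. Choose $h\notin\p$ that clears the denominators in the matrix $\tau f_p$. Then $\pi=h\tau f_p$ satisfies \eqref{cut}.

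The germs $h$ for which \eqref{cut} has a solution $\pi$ form an ideal, and we have shown that it is contained in none of the finitely many associated primes of $\F_x$. By prime avoidance it contains an element outside their union, that is, an element that is not a zero divisor on $\F_x$.

Now take any such pair $h,\pi$. The rows of $\pi$ are cocycles, so by (i) the entries of $\pi R_p$ are in $\CH_Z$, and $\pi R_p\phi=0$ if $\phi\in\I_x$. Conversely, assume that $\pi R_p\phi=0$. Since $f_p\pi=hf_p$, the sequence
$$
hU_1\phi,\ \ldots,\ hU_{p-1}\phi,\ \pi U_p\phi
$$
is a ladder for $h\phi$. By \eqref{exact}, $\dbar(\pi U_p\phi)=\pi R_p\phi=0$. Lemma~\ref{chase} gives $h\phi\in\I_x$, and since $h$ is not a zero divisor on $\F_x$, it follows that $\phi\in\I_x$.
\end{proof}

\begin{remark}
The same argument gives two refinements due to L\"ark\"ang, \cite[Theorem~1.1]{La2}. First, the proof of \eqref{funct} works when $a$ lifts any morphism $\F'\to\F$ with $\F'$ supported in $Z$, so the pairing is functorial. Second, without purity, a germ $\phi\in\F_x$ pairs to zero with all cocycles if and only if its support has codimension greater than $p$. In one direction, the last proof shows that the annihilator of $\phi$ is contained in no prime of height $p$. In the other, take $\F'=\Ok\phi$ in \eqref{funct} and notice that $R_p'=0$ by Lemma~\ref{vanish}.
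\end{remark}

\section{Representation of Coleff-Herrera currents}\label{repr}

For completeness we also derive the companion of Theorem~\ref{main}. The method here is that of \cite[Section~3]{A1} and \cite{A2}, and we quote two standard facts.

First, the currents in $\CH_Z$ satisfy the conditions in Bj\"ork's definition, \cite{Bj}; see \cite[Section~2]{AW2}. In particular they are annihilated by $\bar g$ whenever $g$ is holomorphic and vanishes on $Z$, and they vanish if they vanish outside $Z_{sing}$.

Second, by Malgrange's theorem, see \cite{Bj}, the stalks of the sheaves $\Cu^{0,k}$ of $(0,k)$-currents are injective $\Ok_x$-modules. Consequently the inclusions of $\Ok(E_\bullet^*)$ and of $\Homs(\F,\Cu^{0,\bullet})$ in the total complex of $\Cu^{0,\bullet}(E_\bullet^*)$, with differential $Dw=(-1)^{\deg w}wf-\dbar w$, induce isomorphisms in cohomology. Here $\deg w$ is the form degree. This defines a canonical isomorphism
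\begin{equation}\label{canon}
\Exts^p(\F,\Ok)\simeq\H^p(\Homs(\F,\Cu^{0,\bullet})).
\end{equation}

\begin{thm}[{Andersson, \cite[Theorem~1.5]{A1}}]
Let $\F$ have codimension $p>0$. Then $\xi\mapsto\xi R_p$ and the passage to the cohomology class give isomorphisms
$$
\Exts^p(\F,\Ok)\to\Homs(\F,\CH_Z)\to\H^p(\Homs(\F,\Cu^{0,\bullet})),
$$
whose composition is \eqref{canon}.
\end{thm}

\begin{proof}
The equations \eqref{wladder} mean that $D(w_1+\cdots+w_p)=\xi-\dbar w_p$. With $w_j=\xi U_j$ we see that the composition is \eqref{canon}. It remains to show that the first mapping is surjective.

Let $\mu$ be an $E_0^*$-valued Coleff-Herrera current with $\mu f_1=0$. By the Dolbeault lemma we can solve $\dbar w_p=\mu$, and then $\dbar w_j=(-1)^jw_{j+1}f$ for $j=p-1,\ldots,1$. Then $\xi=w_1f$ is a holomorphic cocycle with ladder $w$. For $\phi\in\Ok(E_0)$ we must show that the Coleff-Herrera current
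$$
\nu=\mu\phi-\xi R_p\phi=\dbar(w_p\phi-\xi U_p\phi)
$$
vanishes. By \eqref{tele}, $w_p\phi-\xi U_p\phi$ is $\dbar$-exact in $X\setminus Z$. Hence $\nu.\psi=0$ for every test form $\psi$ that is $\dbar$-closed near $Z$.

At a regular point where $Z$ has codimension $p$, choose coordinates $(z,t)\in\C^{n-p}\times\C^p$ with $Z=\{t=0\}$, and let $M$ bound the order of $\nu$ there. Since $\bar t_i\nu=0$ and $\dbar\nu=0$, also $d\bar t_i\w\nu=0$. It is therefore enough to test $\nu$ on forms $\theta\,dz\w dt\w d\bar z$. By Taylor's formula the value does not change if $\theta$ is replaced by
$$
\chi(t)\sum_{|\alpha|\le M}\frac{t^\alpha}{\alpha!}\,\partial_t^\alpha\theta(z,0),
$$
where $\chi$ is a cutoff function equal to $1$ near $0$. The new test form is $\dbar$-closed near $Z$, so the value is zero. Thus $\nu$ vanishes outside $Z_{sing}$, and hence everywhere.
\end{proof}

\def\listing#1#2#3{{\sc #1}:\ {\it #2},\ #3.}

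\end{document}
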